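\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{C_c^\infty}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{A Converse of Onsager's Theorem for Interacting Particles\\ in Presence of Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized time reversal operations yield the Onsager reciprocal relations in a magnetic field without inversion of the field. So far, such operations have been sought within prescribed linear families, and the conditions obtained are only sufficient for reciprocity. We prove the converse for confined classical mixtures with central pair forces, in an arbitrary smooth magnetic field. The reciprocal relations hold for a complete family of one-particle observables, with some assignment of signatures, if and only if an involutive isometry of space preserves the external potentials and reverses the field. No transformation of phase space is assumed to underlie the signatures. The relations are needed only for short times and at two temperatures, or at one if the masses are not all equal. We also show that every measurable time reversal operation that acts particle by particle is a Euclidean isometry combined with the inversion of velocities. It follows that, for an open and dense set of fields, reciprocity fails for every choice of signatures.
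\end{abstract}

\noindent\textbf{Keywords:} Hamiltonian dynamics; magnetic field; time reversal; correlation functions; Onsager reciprocal relations

\section{Introduction}

Onsager derived his reciprocal relations \cite{onsager} from the time reversal invariance (TRI) of the microscopic motion. For two observables $\phi,\psi$ with signatures $\eta_\phi,\eta_\psi=\pm1$, they descend from the equilibrium identity
\begin{equation}\label{eq:intro}
\langle\phi(0)\psi(t)\rangle_{\B}=\eta_\phi\eta_\psi\langle\phi(t)\psi(0)\rangle_{\B}.
\end{equation}
A magnetic field $\B$ breaks the invariance under inversion of velocities. The remedy of Casimir \cite{casimir} and Kubo \cite{kubo} is to replace $\B$ by $-\B$ on one side of \eqref{eq:intro}.

Other operations, however, may reverse the motion in the given field \cite{lax,robnik}. They were used to obtain \eqref{eq:intro} for a constant field in Refs.~\cite{bcr,bcrc,coretti}, and for a field that depends on one coordinate in Ref.~\cite{luo}. Carbone and Rondoni \cite{cr} considered the 20 involutive signed permutations of the axes, and found the necessary and sufficient condition on $\B$ for each of them to give TRI. With De Gregorio \cite{cdr}, they enlarged the family of linear operations and treated quantum and spin systems.

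These works start from an operation of a prescribed form and deduce reciprocity. When no operation of that form exists, two possibilities remain. There might be a nonlinear operation, possibly mixing coordinates and momenta. Or \eqref{eq:intro} might hold with no operation behind it. Neither can be dismissed beforehand. Campisi \cite{campisi} stressed that every quantum system has an unconventional time reversal symmetry, and asked whether the same is true classically. Certain stochastic models have symmetric transport coefficients without microscopic reversibility \cite{gabrielli}, and Ref.~\cite{luo} reports numerical evidence of thermoelectric reciprocity in generic planar fields. The search for necessary conditions for the reciprocal relations is the problem posed in the conclusions of Ref.~\cite{cr}.

Here we solve this problem for the correlation functions of one-particle observables, summed over a species, in a confined interacting mixture. Let $V_a$ be the external potential of species $a$. We call \emph{Euclidean reversal} an isometry $gx=Rx+c$ of $\R^3$ such that
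\begin{equation}\label{eq:reversal}
V_a(gx)=V_a(x)\ \text{ for all } a,\qquad \B(gx)=-\det(R)\,R\,\B(x).
\end{equation}
For signed permutations, this is the condition of Ref.~\cite{cr}. We prove the following.
\begin{enumerate}
\item The relations \eqref{eq:intro} hold for a complete family of such observables, with some choice of signatures, if and only if an involutive Euclidean reversal exists (Theorem~\ref{thm:main}).
\item Suppose that the change of signs is replaced by an arbitrary bounded invertible linear operator on the observables. Then a Euclidean reversal is still necessary. If there are finitely many reversals, the operator is a linear combination of them (Theorem~\ref{thm:operators}).
\item Every time reversal operation that acts particle by particle is Euclidean, even if it is only assumed to be measurable (Theorem~\ref{thm:maps}).
\item Generic fields admit no Euclidean reversal (Proposition~\ref{prop:generic}). Within the class of item 3, Campisi's question thus has a negative answer.
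\end{enumerate}
To our knowledge, no converse of this kind was available. We borrow three classical tools: the short time expansion of projected dynamics \cite{mori}, the invariant theory of the orthogonal group \cite{weyl,howe}, and the uniqueness argument of density functional theory \cite{mermin,ccl}.

Section~\ref{sec:theory} contains the statements, the proofs and some examples. Section~\ref{sec:conclusions} summarizes them and indicates what is left open.

\section{Theory and Results}\label{sec:theory}

Section~\ref{sec:onsager} defines the system and turns an assignment of signatures into a linear operator. Section~\ref{sec:dynamics} shows that this operator intertwines two differential operators, which come from the first two time derivatives of the correlation functions. Section~\ref{sec:transformations} deduces that it is a superposition of isometries. Section~\ref{sec:field} identifies these isometries and proves the main results, which are applied to specific traps and fields in Section~\ref{sec:examples}.

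\subsection{Onsager Reciprocal Relations and Signatures}\label{sec:onsager}

Consider $N$ particles in $\R^3$, divided into species. Species $a$ has $n_a\ge1$ particles of mass $m_a>0$ and charge $q_a$. We use the gauge independent variables $z_i=(x_i,v_i)$, with $m_iv_i=p_i-q_i\boldsymbol A(x_i)$. The Hamiltonian and the equations of motion read
\begin{gather}
H=\sum_i\tfrac12m_i|v_i|^2+U,\qquad U=\sum_iV_i(x_i)+\sum_{i<l}W_{il}(x_i-x_l),\\
\dot x_i=v_i,\qquad m_i\dot v_i=q_i\,v_i\times\B(x_i)-\nabla_iU, \label{eq:motion}
\end{gather}
where the potentials depend only on the species involved. The field is smooth, divergence free and not identically zero, and at least one species is charged. Throughout, we assume the following.
\begin{itemize}
\item[(H1)] Each $V_a$ is smooth and tends to $+\infty$ at infinity, and $e^{-\beta V_a}$ is integrable for all $\beta>0$. The differences $V_a-V_b$ are bounded.
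\item[(H2)] Each $W_{ab}$ is radial, smooth away from the origin, bounded below, and vanishes at infinity. At the origin it is either smooth or tends to $+\infty$. For every multi-index $\alpha\neq0$ and every $\epsilon>0$, one has $|\partial^\alpha W_{ab}|\le C_{\alpha,\epsilon}\,e^{\epsilon W_{ab}}$.
\item[(H3)] There are at least two species, and the graph that joins $a\ne b$ when $W_{ab}\not\equiv0$ is connected.
\end{itemize}
Lennard--Jones, repulsive Coulomb and Yukawa, and soft-core Coulomb potentials satisfy (H2). Species are just labels, so a one-component fluid with a tagged particle satisfies (H3). By conservation of energy, the flow $S^t$ of \eqref{eq:motion} exists for all times. It preserves the Gibbs measures, whose density is proportional to $e^{-\beta H}$.

A \emph{state} is a pair $j=(a,\beta)$ made of a species and an inverse temperature. Its one-particle distribution is
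\[
\mu_j(x,v)=\rho_j(x)M_j(v),\qquad M_j\propto e^{-\kappa_j|v|^2/2},\qquad \kappa_j=\beta m_a .
\]
We write $\langle\cdot,\cdot\rangle_j$ for the scalar product of the real space $L^2(\mu_j)$, and $\Pi_jf(x)=\int f(x,v)M_j(v)\,dv$. To a one-particle function $f$ we associate the observable
\[
Jf=n_a^{-1/2}\sum_{i\in a}f(z_i).
\]
The partial densities, currents and kinetic energies are of this type. Their correlation functions are the Gibbs averages
\begin{equation}
C_j(f,h;t)=\big\langle Jf\cdot(Jh\circ S^t)\big\rangle=C_j(h,f;-t),\qquad Q_j(f,h)=C_j(f,h;0).
\end{equation}
We drop the index $j$ when the state is fixed. We then label the particles of its species by $1,\dots,n$.

\begin{prop}\label{prop:static}
In every state, $\rho\,e^{\beta V_a}$ is smooth and lies between two positive constants. The norm $Q(f,f)^{1/2}$ is equivalent to that of $L^2(\mu)$, and
\begin{equation}\label{eq:Qsplit}
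Q(f,h)=\langle(1-\Pi)f,(1-\Pi)h\rangle+Q(\Pi f,\Pi h).
\end{equation}
\end{prop}
\begin{proof}
Up to a constant, $\rho(x)e^{\beta V_a(x)}$ is the average of $\prod_{l>1}e^{-\beta W_{1l}(x-x_l)}$ in the Gibbs measure of the other $N-1$ particles. By (H2) this average is smooth and positive, and it tends to $1$ at infinity.

If $n=1$, then $Q$ is the scalar product of $L^2(\mu)$. Otherwise, let $\rho^{(2)}$ be the joint density of $x_1,x_2$. Then
\[
Q(f,h)=\langle f,h\rangle+(n-1)\iint\Pi f(x)\,\Pi h(y)\,\rho^{(2)}(x,y)\,dx\,dy ,
\]
which gives \eqref{eq:Qsplit}. Since $\rho^{(2)}(x,y)\le C\rho(x)\rho(y)$, the form $Q$ is represented by the identity plus a Hilbert--Schmidt operator. It is nonnegative, and $Q(f,f)=0$ means $\sum_if(z_i)=0$ almost everywhere, hence $f=0$. By the Fredholm alternative it is bounded below.
\end{proof}

A finite set $\mathcal J$ of states is \emph{admissible} if it contains two states, labelled $1$ and $2$, such that
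\[
\beta_1\le\beta_j,\quad \kappa_1\le\kappa_j\quad\text{for all }j\in\mathcal J,\qquad \kappa_1<\kappa_2 .
\]
For instance, all species at one temperature form an admissible set if the masses are not all equal. All species at two temperatures always do. By (H1) and Proposition~\ref{prop:static}, we have $\mu_j\le C\mu_1$ and $M_j\le CM_1$. Thus every $C_j$ and every $\Pi_j$ is bounded on
\[
\Hs=L^2(\mu_1).
\]

Let $\{f_\alpha\}$ be a \emph{complete family}, i.e., one whose span is dense in $\Hs$. Attach an arbitrary sign $\eta_\alpha$ to each $f_\alpha$. The reciprocal relations \eqref{eq:intro} then read
\begin{equation}\label{eq:signs}
C_j(f_\alpha,f_\gamma;t)=\eta_\alpha\eta_\gamma\,C_j(f_\gamma,f_\alpha;t),\qquad j\in\mathcal J,\quad |t|<t_0 ,
\end{equation}
where $t_0>0$ may be as small as we like. As usual, the signature is attached to the function and does not depend on the state.

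At $t=0$, Equation~\eqref{eq:signs} says that functions of opposite signatures are $Q_1$-orthogonal. Hence $\Theta f_\alpha=\eta_\alpha f_\alpha$ defines a bounded involution of $\Hs$. By continuity it obeys
\begin{equation}\label{eq:O}
C_j(\Theta f,\Theta h;t)=C_j(h,f;t),\qquad f,h\in\Hs,\quad j\in\mathcal J,\quad|t|<t_0 .
\end{equation}
We call \emph{Onsager operator} any bounded invertible linear operator on $\Hs$ that obeys \eqref{eq:O}, whether or not it is an involution. It preserves every $Q_j$, and its inverse is again an Onsager operator. In the next two subsections, $\Theta$ is an Onsager operator for an arbitrary admissible set $\mathcal J$.

\subsection{Dynamics at Short Times}\label{sec:dynamics}

We shall use twice an elementary property of a pair potential $W\not\equiv0$. If $k\cdot\nabla W$ is constant on $\R^3\setminus\{0\}$, it vanishes there, because it is odd. As $W$ is radial and not constant, this forces $k=0$. In other words,
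\begin{equation}\label{eq:nondeg}
\Hess W(r)\,k=0\ \text{ for all } r\ne0\quad\Longrightarrow\quad k=0 .
\end{equation}

Fix a state, and let $F=-\nabla_1U/m$. The Gibbs average of $F$ conditioned on $x_1=x$ is $\kappa^{-1}\nabla\log\rho(x)$. Let $D(x)$ be its conditional covariance matrix. Define $L=X+Y+Z$ and $\mathcal D$ by
\begin{equation}\label{eq:LD}
X=v\cdot\nabla_x,\quad Y=\frac qm(v\times\B)\cdot\nabla_v,\quad Z=\frac1\kappa\nabla\log\rho\cdot\nabla_v,\quad
\mathcal D=-\frac1\mu\nabla_v\cdot\mu D\nabla_v .
\end{equation}
The vector field $L$ is divergence free and $L\mu=0$. Thus $L$ is skew-symmetric in $L^2(\mu)$, while $\mathcal D$ is symmetric. The next statement is the beginning of the usual memory function expansion \cite{mori}.

\begin{prop}\label{prop:short}
The matrix $D(x)$ is smooth and positive definite. For $h\in L^2(\mu)$, $\varphi\in\Cc(\R^6)$ and $k=1,2$,
\begin{equation}
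\partial_t^kC(h,\varphi;0)=\langle h,(P_k+\mathcal R_k)\varphi\rangle,\qquad P_1=L,\quad P_2=L^2-\mathcal D .
\end{equation}
On the functions supported in any fixed compact set, $\mathcal R_k$ extends to a compact operator in $L^2(\mu)$.
\end{prop}
\begin{proof}
By (H2), the product of $e^{-\beta W}$ with any polynomial in the derivatives of $W$ is smooth on $\R^3$, and is bounded together with all its derivatives. This justifies the differentiations under the integral sign below, and shows that $D$ is smooth.

If $k\cdot D(x)k=0$, then $k\cdot F$ does not depend on the positions of the other particles. Move one particle of a species $b\neq a$ with $W_{ab}\not\equiv0$. Then \eqref{eq:nondeg} gives $k=0$.

Let $\mathcal L$ be the Liouville operator, which is skew-adjoint in the Gibbs measure. We have
\[
\mathcal L[\varphi(z_1)]=(L\varphi)(z_1)+\big(F-\kappa^{-1}\nabla\log\rho(x_1)\big)\cdot\nabla_v\varphi(z_1).
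\]
This function and $\mathcal L^2[\varphi(z_1)]$ are square integrable. Therefore
\[
\partial_t^kC(h,\varphi;0)=\big\langle h(z_1)\,\mathcal L^k[\varphi(z_1)]\big\rangle+(n-1)\big\langle h(z_2)\,\mathcal L^k[\varphi(z_1)]\big\rangle .
\]
For $k=1$ the first term is $\langle h,L\varphi\rangle$. For $k=2$ and $h\in\Cc$, it is
\[
-\big\langle\mathcal L[h(z_1)]\,\mathcal L[\varphi(z_1)]\big\rangle=-\langle Lh,L\varphi\rangle-\int\nabla_vh\cdot D\nabla_v\varphi\;\mu\,dz=\langle h,P_2\varphi\rangle ,
\]
and the result extends to all $h$ by density.

In the second term, $\mathcal L^k[\varphi(z_1)]$ is a sum of derivatives of $\varphi$. Their coefficients are products of smooth functions of $z_1$, derivatives of the $W_{1l}(x_1-x_l)$, and at most one velocity component of another particle. Integrate by parts in $z_1$, and integrate out $z_3,\dots,z_N$. The result has the form
\[
\iint h(z_2)\,r(z_2,z_1)\,\varphi(z_1)\,\mu(z_2)\,dz_1dz_2 .
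\]
By (H2) and Proposition~\ref{prop:static}, $|r|\le C(1+|v_2|)$ for $z_1$ in a compact set. This kernel is Hilbert--Schmidt.
\end{proof}

Let $\Hs_0\subset\Hs$ be the subspace of the functions of position only. Their time derivative is again a one-particle observable, and the interaction allows $\Theta$ to detect this property.

\begin{prop}\label{prop:position}
$\Theta$ maps $\Hs_0$ onto itself and preserves every scalar product $\langle\cdot,\cdot\rangle_j$, $j\in\mathcal J$. In particular, it commutes with the multiplication by each $\mu_j/\mu_1$.
\end{prop}
\begin{proof}
Work first in state $1$. Take $\varphi\in\Cc(\R^3)$, and set $\psi=v\cdot\nabla\varphi$, so that $\mathcal LJ\varphi=J\psi$. Expanding the squares and using \eqref{eq:O}, we find, in the $L^2$ norm of the Gibbs measure,
\[
\|J\Theta\varphi\circ S^t-J\Theta\varphi+tJ\Theta\psi\|=\|J\varphi\circ S^{-t}-J\varphi+tJ\psi\|=o(t).
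\]
Hence $f=\Theta\varphi$ satisfies $\mathcal LJf=-J\Theta\psi$. This identity holds in particular in the sense of distributions, on the open set where all positions are distinct.

Let $y$ be the position of a particle of another species, which interacts with the given one through $W\not\equiv0$. The right hand side does not depend on $y$. Differentiation in $y$ thus gives
\[
\sum_{i\le n}\Hess W(x_i-y)\,\nabla_vf(z_i)=0 .
\]
Integrate against $\prod_i\chi(v_i)$, where $\chi\in\Cc(\R^3)$ has integral one. With $k(x)=-\int f\,\nabla\chi\,dv$, we obtain
\[
\sum_{i\le n}\Hess W(x_i-y)\,k(x_i)=0\quad\text{almost everywhere.}
\]
For fixed $y$, the summands are one and the same function of independent variables, so each vanishes. By \eqref{eq:nondeg}, $k=0$. Since $\chi$ is arbitrary, $\nabla_vf=0$. By density $\Theta\Hs_0\subset\Hs_0$, and the same holds for $\Theta^{-1}$.

By \eqref{eq:Qsplit}, $\ker\Pi_j$ is the $Q_j$-orthogonal complement of $\Hs_0$ in $\Hs$, and on it $Q_j=\langle\cdot,\cdot\rangle_j$. So $\Theta$ commutes with $\Pi_j$ and preserves $\langle\cdot,\cdot\rangle_j$ on $\ker\Pi_j$. It remains to show that it preserves $\langle\cdot,\cdot\rangle_j$ on $\Hs_0$.

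The function $e(v)=M_2/M_1-1$ is bounded and not constant. For $h\in\Hs_0$ and $f\in\Hs$,
\[
\langle eh,f\rangle_1=\langle h,\Pi_2f-\Pi_1f\rangle_1 .
\]
Thus the closed subspace $e\Hs_0$ is the orthogonal complement of $\ker\Pi_1\cap\ker\Pi_2$ in $\ker\Pi_1$, and it is invariant under $\Theta$. Write $\Theta(eh)=eh'$ and apply $\Pi_2$. As $\int eM_2\,dv=\int e^2M_1\,dv>0$, we get $h'=\Theta h$.

Now let $e_j=e-\int eM_j\,dv$. Then $e_jh\in\ker\Pi_j$ and $\Theta(e_jh)=e_j\Theta h$. Hence $\|e_j\Theta h\|_j=\|e_jh\|_j$, which means $\|\Theta h\|_j=\|h\|_j$. The last assertion follows from $\langle f,h\rangle_j=\langle f,(\mu_j/\mu_1)h\rangle_1$.
\end{proof}

From now on, linear operators are extended to complex functions when needed. By the spectral theorem, $\Theta$ commutes with all bounded Borel functions of
\begin{equation}
\ell=\log(\mu_1/\mu_2)=c\,|v|^2+u(x),\qquad c=(\kappa_2-\kappa_1)/2>0 .
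\end{equation}
This allows us to remove the terms $\mathcal R_k$ by means of oscillating test functions.

\begin{prop}\label{prop:intertwine}
For $j\in\mathcal J$ and $\varphi\in\Cc(\R^6)$, in the sense of distributions,
\begin{equation}\label{eq:intertwine}
\Theta L_j\varphi=-L_j\Theta\varphi,\qquad \Theta\mathcal D_j\varphi=\mathcal D_j\Theta\varphi .
\end{equation}
\end{prop}
\begin{proof}
For $\varphi,\psi\in\Cc$, Equation~\eqref{eq:O} gives $C_j(\Theta\varphi,\psi;t)=C_j(\Theta^{-1}\psi,\varphi;t)$. By Proposition~\ref{prop:short},
\[
\langle\Theta\varphi,(P_k+\mathcal R_k)\psi\rangle_j=\langle\Theta^{-1}\psi,(P_k+\mathcal R_k)\varphi\rangle_j .
\]
Extend this identity bilinearly, and replace $\varphi,\psi$ by $e^{-is\ell}\varphi,e^{is\ell}\psi$. Since $\nabla\ell\ne0$ almost everywhere, these functions tend weakly to zero as $s\to\infty$, by the Riemann--Lebesgue lemma. The terms containing the compact operator $\mathcal R_k$ therefore tend to zero. So does the remaining difference,
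\[
\langle\Theta\varphi,e^{-is\ell}P_ke^{is\ell}\psi\rangle_j-\langle\Theta^{-1}\psi,e^{is\ell}P_ke^{-is\ell}\varphi\rangle_j .
\]
But this is a polynomial in $s$, so it vanishes identically. At $s=0$ we obtain $\langle\Theta\varphi,P_k\psi\rangle_j=\langle\psi,\Theta P_k\varphi\rangle_j$. For $k=1$, this is the first relation in \eqref{eq:intertwine}. That relation implies $\Theta L_j^2\varphi=L_j^2\Theta\varphi$, and then $k=2$ gives the second one.
\end{proof}

\subsection{General Form of the Transformations}\label{sec:transformations}

Let $\mathcal If(x,v)=f(x,-v)$, and define the unitary operator
\begin{equation}
K=\mu_1^{1/2}\,\Theta\,\mu_1^{-1/2}\,\mathcal I\qquad\text{on }L^2(\R^6,dz).
\end{equation}
Since $\Theta$ commutes with $\mu_j/\mu_1$, the same formula holds on $\Cc$ with $\mu_j$ in place of $\mu_1$. We keep track of what commutes with $K$ by means of two sets.
\begin{itemize}
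\item $\mathfrak A$ is the algebra of differential operators $P$ with smooth coefficients such that $KP\varphi=PK\varphi$, as distributions, for all $\varphi\in\Cc$.
\item $\mathfrak M$ is the set of real Borel functions $b$ on $\R^6$ such that $K$ commutes with the multiplication by every bounded Borel function of $b$. It is closed under pointwise limits, and under Borel functions of finitely many of its elements.
\end{itemize}
Suppose that $P\in\mathfrak A$ is essentially self-adjoint on $\Cc$. Then $K\varphi$ lies in the domain of $P^*=\bar P$, and $K\bar P\subset\bar PK$. Hence $K$ commutes with the bounded Borel functions of $\bar P$. We use this for multiplication operators, for $iX$, and for harmonic oscillators. In particular, a smooth real function is in $\mathfrak A$ if and only if it is in $\mathfrak M$.

\begin{prop}\label{prop:algebra}
The operators $|v|^2$, $\Delta_v$, $X$ and $Z_j$ belong to $\mathfrak A$. Moreover, $KY_j=-Y_jK$ on $\Cc$.
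\end{prop}
\begin{proof}
In state $1$, put
\[
\mathsf A_k=\nabla_v\cdot D^k\nabla_v,\qquad \mathsf N_k=v\cdot D^kv,\qquad \mathsf E=v\cdot D\nabla_v+\tfrac12\tr D .
\]
We know that $\mathfrak A$ contains $\ell$ and, by \eqref{eq:intertwine},
\[
\hat{\mathcal D}=\mu^{1/2}\mathcal D\mu^{-1/2}=-\mathsf A_1+\tfrac14\kappa^2\mathsf N_1-\tfrac12\kappa\tr D .
\]
Functions of $x$ commute with all these operators, and
\[
[\hat{\mathcal D},\ell]=-4c\,\mathsf E,\qquad[\mathsf E,\ell]=2c\,\mathsf N_1,\qquad[\mathsf E,\mathsf N_k]=2\mathsf N_{k+1},\qquad[\mathsf A_k,\mathsf E]=2\mathsf A_{k+1}.
\]
So $\mathfrak A$ contains, in turn, $\mathsf E$, all the $\mathsf N_k$ with $k\geq1$, the operator $\mathsf A_1+\frac12\kappa\tr D$, and all the $\mathsf A_k$ with $k\ge2$.

Choose polynomials $p_n(t)$, divisible by $t^2$, that tend to $1$ locally uniformly on $(0,\infty)$. As $D$ is positive definite, $p_n(D(x))$ tends to the identity locally uniformly. The operators $v\cdot p_n(D)v$ and $\nabla_v\cdot p_n(D)\nabla_v$ belong to $\mathfrak A$ and involve no derivative in $x$. We may therefore pass to the limit, obtaining $|v|^2,\Delta_v\in\mathfrak A$. Their commutator gives $v\cdot\nabla_v\in\mathfrak A$.

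The operator $L_j$ commutes with $\mu_j^{1/2}$, and $\mathcal IL_j\mathcal I=-X+Y_j-Z_j$. Thus \eqref{eq:intertwine} becomes
\[
K(X-Y_j+Z_j)=(X+Y_j+Z_j)K .
\]
The commutator with $v\cdot\nabla_v$ multiplies $X,Y_j,Z_j$ by $1,0,-1$, respectively. Taking it once and twice separates the three terms.
\end{proof}

The confinement now provides a point of space that $K$ cannot move.

\begin{prop}\label{prop:centre}
Each $\rho_j$ belongs to $\mathfrak M$. There is a point $x_0$, fixed by every isometry that preserves $\rho_1$, such that $|x-x_0|\in\mathfrak M$.
\end{prop}
\begin{proof}
We use two closure properties of $\mathfrak M$.

(i) If $b\in\mathfrak M$, then $b(x+tv,v)\in\mathfrak M$ for every $t$. Indeed, $K$ commutes with $e^{tX}$.

(ii) Let $A\subset\R^6$ be open, and let $A'\subset\R^3$ be its projection on the positions. If $1_A\in\mathfrak M$, then $1_{A'}(x)\in\mathfrak M$. To see this, let $T=\exp(\Delta_v-|v|^2)$, which commutes with $K$. The closure of $TL^2(A)$ is invariant under $K$ and $K^{-1}$, and it is contained in $L^2(A'\times\R^3)$. If $f$ is orthogonal to it, then $Tf$ vanishes on $A$. By Mehler's formula, $Tf(x,\cdot)$ is real analytic for almost every $x$. It therefore vanishes identically for almost every $x\in A'$. As $T$ is injective, so does $f(x,\cdot)$. Hence that closure equals $L^2(A'\times\R^3)$, which proves (ii).

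Put $\mathcal V=-\log\rho_j$. This function tends to $+\infty$ at infinity. From $[Z_j,|v|^2]=-2\kappa_j^{-1}v\cdot\nabla\mathcal V$ and (i), we get
\[
\mathcal V(x+v)-\mathcal V(x)=\int_0^1v\cdot\nabla\mathcal V(x+tv)\,dt\in\mathfrak M .
\]
The open set where this difference is less than $-s$ projects onto $\{\mathcal V>\min\mathcal V+s\}$. By (ii), $\mathcal V\in\mathfrak M$.

Take $j=1$. Let $O$ be the bounded open set $\{\mathcal V<\min\mathcal V+1\}$, and let $r(x)=\sup_{y\in O}|x-y|$. The open set $\{x+v\in O,\ |v|>s\}$ has its indicator in $\mathfrak M$, and projects onto $\{r>s\}$. Hence $r\in\mathfrak M$. The function $r^2-|x|^2$ is convex, being a supremum of affine functions. So $r$ has a unique minimum point $x_0$, which is fixed by the isometries that preserve $\rho_1$.

The open sets $O_\epsilon=\{r<r(x_0)+\epsilon\}$ shrink to $x_0$ as $\epsilon\to0$. Projecting the sets $\{x+v\in O_\epsilon,\ |v|<s\}$, we find $\operatorname{dist}(x,O_\epsilon)\in\mathfrak M$. The limit $\epsilon\to0$ concludes the proof.
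\end{proof}

We place the origin at $x_0$, and let $g\in O(3)$ act by $gz=(gx,gv)$. Since $K$ commutes with $\rho_1$ and $|v|^2$, it commutes with $\mu_1$, so that $\Theta=K\mathcal I$ on $\Cc$.

\begin{prop}\label{prop:form}
There is a distribution $\tau$ on $O(3)$ such that
\begin{equation}\label{eq:form}
K\varphi(z)=\int_{O(3)}\tau(g)\,\varphi(gz)\,dg,\qquad\varphi\in\Cc(\R^6).
\end{equation}
The convolution with $\tau$ is bounded on $L^2(O(3))$, and $\tau$ is not locally constant on all of $O(3)$.
\end{prop}
\begin{proof}
The algebra $\mathfrak A$ contains $|x|^2$, $|v|^2$, $\Delta_v$, $v\cdot\nabla_v$ and $X$. It then contains
\begin{gather*}
[X,|x|^2]=2x\cdot v,\qquad[\Delta_v,X]=2\nabla_x\cdot\nabla_v,\qquad[\nabla_x\cdot\nabla_v,X]=\Delta_x,\\
[\Delta_v,x\cdot v]=2x\cdot\nabla_v,\qquad[\Delta_x,|x|^2]=4x\cdot\nabla_x+6 .
\end{gather*}
The symbols of these ten operators are the scalar products of four vectors of $\R^3$. The first fundamental theorem of invariant theory \cite{weyl} states that the $O(3)$-invariant polynomials of several vectors are generated by their scalar products. By induction on the total degree, $\mathfrak A$ contains every $O(3)$-invariant differential operator with polynomial coefficients. By continuity, $K$ commutes with these operators on Schwartz functions.

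What follows is the standard argument for the dual pair $(O(3),\mathfrak{sp}_4)$ \cite{howe}. Let $E_k$ be the space of the functions $p(z)e^{-|z|^2/2}$ with $\deg p\le k$. It is a finite sum of eigenspaces of $-\Delta_z+|z|^2$, so $K$ preserves it. Every linear map of $E_k$ is the restriction of a differential operator with polynomial coefficients. If the map commutes with $O(3)$, that operator can be made invariant by averaging. Thus $K|_{E_k}$ commutes with the commutant of $O(3)$. By the double commutant theorem, it is a linear combination of elements of $O(3)$.

Consider the representation $\varphi\mapsto\varphi(g^{-1}\,\cdot)$ on $\bigcup_kE_k$. We have shown that $K$ acts on all copies of an irreducible representation $\pi$ by one and the same unitary matrix $K_\pi$. Set
\[
\tau(g)=\sum_\pi(\dim\pi)\,\tr\big(K_\pi\,\pi(g)\big),
\]
where the sum runs over the representations that occur. As $\|K_\pi\|=1$, the Peter--Weyl theorem shows that this is a distribution, and that the convolution with it is bounded. The orthogonality relations give $\int\tau(g)\pi(g^{-1})\,dg=K_\pi$. This is \eqref{eq:form} on $\bigcup_kE_k$, which is dense in the Schwartz space.

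If $\tau$ were constant on both components of $O(3)$, the matrix $K_\pi$ of the vector representation would vanish. This is impossible, because it is unitary.
\end{proof}

\subsection{Magnetic Field}\label{sec:field}

We now fix a finite set of inverse temperatures such that the products $\beta m_a$ are not all equal. Unless otherwise stated, $\mathcal J$ consists of all species at these temperatures.

Let $\G_-$ be the set of the Euclidean reversals \eqref{eq:reversal}. To an isometry $g$ with linear part $R$ we associate the operation
\begin{equation}\label{eq:Mg}
\mathcal M_g:\ (x_i,v_i)\mapsto(gx_i,-Rv_i),\qquad i=1,\dots,N .
\end{equation}
Substitute it in \eqref{eq:motion}, and use $R(v\times\B)=\det(R)\,Rv\times R\B$. One finds that $\mathcal M_g$ preserves $H$ and satisfies $\mathcal M_gS^t=S^{-t}\mathcal M_g$ precisely when $g\in\G_-$. In that case, the change of variables of Refs.~\cite{bcr,cr} shows that $f\mapsto f(gx,-Rv)$ is an Onsager operator. The content of the next theorem is the converse.

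\begin{thm}\label{thm:operators}
An Onsager operator exists if and only if $\G_-$ is not empty. If $\G_-$ is finite, every Onsager operator has the form
\begin{equation}\label{eq:finite}
\Theta f(x,v)=\sum_{g\in\G_-}\tau_g\,f(gx,-R_gv),\qquad\tau_g\in\R,
\end{equation}
where $R_g$ is the linear part of $g$.
\end{thm}
\begin{proof}
Let $\Theta$ be an Onsager operator, with $K$, $x_0=0$ and $\tau$ as above. The elements of $\G_-$ preserve $\rho_1$, so $\G_-\subset O(3)$.

\emph{Step 1.} Let $b$ be a smooth function with $Kb=\varepsilon\,bK$ on $\Cc$, where $\varepsilon=\pm1$. We claim that $\tau$ is constant near every $g_0$ such that $b\circ g_0\not\equiv\varepsilon b$.

Put $h_z(g)=b(gz)-\varepsilon b(z)$. By \eqref{eq:form},
\[
\int\tau(g)\,h_z(g)\,\varphi(gz)\,dg=0\qquad\text{for all }z\text{ and }\varphi .
\]
If $x$ and $v$ are linearly independent, the stabilizer of $z$ is $\{1,\sigma_z\}$, where $\sigma_z$ is the reflection in the plane that they span. The functions $g\mapsto\varphi(gz)$ are then all the smooth functions invariant under $g\mapsto g\sigma_z$, and $h_z$ is one of them. Therefore
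\[
h_z(g)\,\big(\tau(g)+\tau(g\sigma_z)\big)=0 .
\]
There are a connected neighbourhood $\mathcal N$ of $g_0$, and an open set of such $z$, for which $h_z$ has no zero in $\mathcal N$. Hence
\begin{equation}\label{eq:reflect}
\tau(g\sigma)=-\tau(g),\qquad g\in\mathcal N,
\end{equation}
for all $\sigma$ in an open set of reflections. Fix one of them, $\sigma_0$, with normal $\nu$. As $\sigma$ varies near $\sigma_0$, the products $\sigma_0\sigma$ are the small rotations about the axes orthogonal to $\nu$. Differentiating \eqref{eq:reflect} in $\sigma$, we see that on $\mathcal N\sigma_0$ the distribution $\tau$ is annihilated by the two corresponding left-invariant vector fields. It is then annihilated by their commutator too. So $\tau$ is constant on $\mathcal N\sigma_0$, and equals the opposite constant on $\mathcal N$.

\emph{Step 2.} We may apply Step 1 to $b=\rho_j$, with $\varepsilon=1$. For a charged species we have
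\[
[Y_j,x\cdot v]=\frac qm\,\B(x)\cdot(x\times v),
\]
so we may also apply it to $b=\B(x)\cdot(x\times v)$, with $\varepsilon=-1$. Suppose that $g\in O(3)$ satisfies $b\circ g=\varepsilon b$ for all these functions. We show that $g\in\G_-$.

The field $\B'(x)=\det(g)\,g^{-1}\B(gx)+\B(x)$ is orthogonal to $x\times v$ for every $v$, so it is radial. It is also divergence free. Thus $|x|\,x\cdot\B'(x)$ is constant along each ray, and it tends to zero at the origin. Hence $\B'=0$, which is the second condition in \eqref{eq:reversal}.

For the first condition we use the argument of Refs.~\cite{mermin,ccl}. At one of the temperatures, let $p$ be the Gibbs density of the positions, and let $p'(x_1,\dots,x_N)=p(gx_1,\dots,gx_N)$. Since the pair forces are central, $p'$ is proportional to $e^{-\beta\delta}p$, where
\[
\delta=\sum_i\big(V_i(gx_i)-V_i(x_i)\big).
\]
As $g$ preserves each $\rho_j$, the densities $p$ and $p'$ have the same one-particle marginals. For the same reason, each term of $\delta$ is bounded, by Proposition~\ref{prop:static}. Therefore
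\[
\int(p-p')\log\frac p{p'}=\beta\int(p-p')\,\delta=0 .
\]
The first integrand is nonnegative, so $p=p'$ and $\delta$ is constant. Each $V_a\circ g-V_a$ is then constant, and it is zero because $V_a\circ g$ and $V_a$ have the same minimum.

\emph{Step 3.} We have proved that $\tau$ is locally constant outside $\G_-$. By Proposition~\ref{prop:form}, $\G_-$ cannot be empty.

If $\G_-$ is finite, its complement in each component of $O(3)$ is connected. By \eqref{eq:reflect}, the two constant values of $\tau$ are opposite. So $\tau=c_0\det+\tau'$, with $\tau'$ supported in $\G_-$. The term $c_0\det$ does not contribute to \eqref{eq:form}, as the substitution $g\mapsto g\sigma_z$ shows. The distribution $\tau'$ is a finite sum of Dirac masses and of their derivatives. Derivatives are excluded, because they would make the convolution with $\tau$ unbounded. This gives \eqref{eq:finite}. Finitely many distinct isometries act by linearly independent real operators, so the coefficients are real.
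\end{proof}

In particular, if there is exactly one Euclidean reversal, the signatures are the ones that it induces, up to an overall sign. We can now also find all the block diagonal time reversal operations, without assuming that they are linear or even continuous.

\begin{thm}\label{thm:maps}
Let $\theta_1,\dots,\theta_N$ be bijections of $\R^6$ that are measurable with their inverses and preserve volume, and let
\[
\mathcal M(z_1,\dots,z_N)=(\theta_1z_1,\dots,\theta_Nz_N).
\]
Suppose that $H\circ\mathcal M=H$ and, for each $t$, that $\mathcal MS^t=S^{-t}\mathcal M$, almost everywhere. Then $\mathcal M=\mathcal M_g$ almost everywhere, for some $g\in\G_-$.
\end{thm}
\begin{proof}
Regard each particle as a species of its own. This preserves (H3). Fix a particle $i$, and let $\mathcal J$ be the admissible set formed by this particle at two temperatures. The map $\mathcal M$ preserves the Gibbs measures and reverses the flow, so $\Theta f=f\circ\theta_i$ is an Onsager operator. By Proposition~\ref{prop:form}, with a suitable origin,
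\[
\varphi(\theta_iz)=\int\tau(g)\,\varphi(gx,-gv)\,dg\qquad\text{for almost every }z .
\]
Take $\varphi=\chi(|z|^2)$, with $\chi$ compactly supported. Letting $\chi$ increase to one gives $\int\tau=1$, and a general $\chi$ then gives $|\theta_iz|=|z|$. Next, take for $\varphi$ the components of $\chi(|z|^2)z$. This gives $\theta_i(x,v)=(R_ix,-R_iv)$, with $R_i=\int\tau(g)\,g\,dg$. The matrix $R_i$ is orthogonal, because $|z|$ is preserved. Restoring the origin, we have $\theta_i(x,v)=(g_ix,-R_iv)$ for an isometry $g_i$.

The invariance of $H$ now reads $U(g_1x_1,\dots,g_Nx_N)=U(x_1,\dots,x_N)$. Take a pair $i,l$ with $W=W_{il}\not\equiv0$, and freeze the other particles. With $k=g_l^{-1}g_i$, we get
\[
W(kx-y)-W(x-y)=\alpha(x)+\gamma(y)
\]
for some functions $\alpha,\gamma$, away from collisions. The left hand side tends to zero when $x$ or $y$ tends to infinity. So $\alpha$ and $\gamma$ are constant, and their sum is zero. Thus $kx-x$ is a period of $W$. As $W$ vanishes at infinity, $kx=x$. By (H3) all the $g_i$ equal one isometry $g$. Hence $\mathcal M=\mathcal M_g$, and $g\in\G_-$ by the observation after \eqref{eq:Mg}.
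\end{proof}

We come to the main result.

\begin{thm}\label{thm:main}
Assume (H1)--(H3). Fix a finite set of inverse temperatures such that the products $\beta m_a$ are not all equal. The following statements are equivalent.
\begin{itemize}
\item[(a)] There are a complete family $\{f_\alpha\}$, signatures $\eta_\alpha=\pm1$ and a time $t_0>0$ such that the reciprocal relations \eqref{eq:signs} hold for each species at these temperatures.
\item[(b)] There is an isometry $g$ of $\R^3$ that satisfies \eqref{eq:reversal} and $g^2=1$.
\item[(c)] The dynamics is TRI under a measurable involution that acts particle by particle and preserves volume and energy.
\end{itemize}
If they hold, there is a complete family for which the reciprocal relations hold at all times and all temperatures.
\end{thm}
\begin{proof}
Statements (b) and (c) are equivalent by \eqref{eq:Mg} and Theorem~\ref{thm:maps}. If (b) holds, the smooth compactly supported functions that are even or odd under $(x,v)\mapsto(gx,-Rv)$ form a complete family. They obey \eqref{eq:signs} at all times and temperatures.

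Assume (a). Then there is an Onsager operator with $\Theta^2=1$, and $\G_-\ne\emptyset$ by Theorem~\ref{thm:operators}. We must find an involution in $\G_-$. Let $\G$ be the closed subgroup of $O(3)$ whose elements preserve all the $V_a$ and satisfy $\B(gx)=\varepsilon(g)\det(g)\,g\B(x)$, with $\varepsilon(g)=\pm1$. As $\B\not\equiv0$, the sign $\varepsilon$ is a continuous character, and $\G_-=\{\varepsilon=-1\}$.

Suppose that $\G$ is infinite. It does not contain $SO(3)$, for otherwise $\B$ would be radial and hence zero. So its identity component is the group of rotations about an axis. Any $g\in\G_-$ preserves this axis, and has the block form $\operatorname{diag}(A,\pm1)$ with $A\in O(2)$. If $A$ is a reflection, $g$ is an involution. If $A$ is a rotation, then $\operatorname{diag}(1,1,\pm1)$ belongs to $\G_-$.

Suppose that $\G$ is finite, and that $\G_-$ contains no involution. Then $-1\notin\G_-$. So $\varepsilon$ descends to a nontrivial character of the rotation group $\Gamma=\{\det(g)g:g\in\G\}$, and it equals $1$ on the involutions of $\Gamma$. The dihedral, octahedral and icosahedral groups are generated by involutions, and the tetrahedral group has no subgroup of index two. Thus $\Gamma$ is cyclic, of even order $d$, with a generator $\gamma$ such that $\varepsilon(\gamma)=-1$. Since $\varepsilon(\gamma^{d/2})=1$, the order $d$ is divisible by four.

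Setting $\chi(\gamma)=i$, we obtain a character of $\G$ that equals $\pm i$ on $\G_-$. By \eqref{eq:finite} and $\Theta^2=1$, we have $(\sum_g\tau_g\,g)^2=1$ in the group algebra. Therefore $(\sum_g\tau_g\chi(g))^2=1$. This is absurd, because the sum is purely imaginary.
\end{proof}

\begin{rem}
The relations \eqref{eq:signs} for all $t$ are equivalent to $L_{\alpha\gamma}(s)=\eta_\alpha\eta_\gamma L_{\gamma\alpha}(s)$ for all $s>0$, where
\[
L_{\alpha\gamma}(s)=\int_0^\infty e^{-st}\,C_j(f_\alpha,f_\gamma;t)\,dt
\]
are the frequency dependent Green--Kubo integrals. The theorem concerns this whole matrix. A particular pair of static coefficients, such as those computed in Ref.~\cite{luo}, may be symmetric when (b) fails.
\end{rem}

\begin{rem}
As in Ref.~\cite{cr}, exchanges of particles are excluded. Consider two species that differ only in the sign of the charge. Exchanging them and inverting the velocities reverses the motion in any field. This operation relates the observables of one species to those of the other, so it does not yield \eqref{eq:signs}.
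\end{rem}

\subsection{Force Potentials and Examples}\label{sec:examples}

The pair potentials do not appear in \eqref{eq:reversal}. The trap enters through its group of isometries, and this group always has a fixed point $x_*$. One may take the centre of the smallest ball that contains the minimum points of one of the $V_a$. This leads to a test that involves the field near a single point.

\begin{prop}\label{prop:generic}
Let $b=\B(x_*)$, and let $G$ be the symmetric part of the Jacobian matrix of $\B$ at $x_*$. If
\begin{equation}\label{eq:generic}
\det G\cdot\det(b,\,Gb,\,G^2b)\ne0 ,
\end{equation}
then there is no Onsager operator and no time reversal operation of the kind considered in Theorem~\ref{thm:maps}. For any given potentials, the fields that obey \eqref{eq:generic} form an open and dense set of divergence free fields, in the $C^\infty_{\rm loc}$ topology.
\end{prop}
\begin{proof}
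A Euclidean reversal fixes $x_*$. Equation~\eqref{eq:reversal} and its derivative at $x_*$ give
\[
b=-\det(R)\,Rb,\qquad R^{-1}GR=-\det(R)\,G .
\]
Taking determinants in the second identity, we find $\det R=-1$. Then $R$ fixes $b$ and commutes with $G$. So it fixes the basis $b,Gb,G^2b$, which contradicts $\det R=-1$. Theorems~\ref{thm:operators} and~\ref{thm:maps} give the first claim.

Condition \eqref{eq:generic} is open. Adding an affine divergence free field changes the vector $b$ and the traceless matrix $G$ at will. The polynomial in \eqref{eq:generic} is not identically zero, as $G=\operatorname{diag}(1,2,-3)$ and $b=(1,1,1)$ show. Density follows.
\end{proof}

\begin{exmp}\label{ex:harmonic}
Take a constant field, and a harmonic trap with three distinct spring constants, the same for all species. The isometries of the trap are the diagonal matrices of signs. Thus $\det(R)R$ is the identity or a half turn about a principal axis, and it must send $\B$ to $-\B$. Reciprocity holds, in the sense of Theorem~\ref{thm:main}, if and only if $\B$ lies in a principal plane of the trap. For any other direction it fails, for all signatures and however weak the interaction.
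\end{exmp}

\begin{exmp}
Hypothesis (H3) cannot be dropped. In Example~\ref{ex:harmonic}, let all particles have the same mass and charge, and switch off the interactions. In a linear gauge, the one-particle Hamiltonian is a positive definite quadratic form. By Williamson's theorem \cite{williamson}, it equals $\sum_k\omega_k(P_k^2+Q_k^2)/2$ in suitable linear canonical coordinates. The involution $(Q,P)\mapsto(Q,-P)$ then gives TRI, and the relations \eqref{eq:signs}, for every direction of $\B$. When $\B$ lies in no principal plane, this operation is not Euclidean. Theorem~\ref{thm:main} shows that the interaction destroys it, and that no other assignment of signatures can replace it.
\end{exmp}

\begin{exmp}
Reversing symmetries need not be involutions \cite{lamb}, and Theorems~\ref{thm:operators} and~\ref{thm:main} do describe different sets of fields. Take spherical potentials centred at the origin. Write $x=(x^1,x^2,x^3)$ and $\zeta=x^1+ix^2$, and consider the vacuum field
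\[
\B=\nabla h,\qquad h=x^3\,p(\zeta),\qquad p=\operatorname{Re}\zeta^2+\operatorname{Im}\zeta^6 .
\]
Condition \eqref{eq:reversal} reads $h\circ g=-\det(g)\,h$, and it must hold for each homogeneous part of $h$. The part of degree seven vanishes on seven planes, six of which meet in the third axis. So $g=\operatorname{diag}(A,\pm1)$, with $p\circ A=-\det(A)\,p$.

The only reflections that preserve $\operatorname{Re}\zeta^2$ are $\zeta\mapsto\pm\bar\zeta$, and they change the sign of $\operatorname{Im}\zeta^6$. The rotations that change the sign of $p$ are the two quarter turns. Hence $\G_-$ consists of four elements, all of order four. The correlation functions obey the generalized relations \eqref{eq:O}, but no assignment of signatures satisfies \eqref{eq:signs}.
\end{exmp}

\section{Conclusions}\label{sec:conclusions}

For confined interacting mixtures, we have shown that three properties coincide: the reciprocity of a complete family of one-particle observables, TRI under an involution that acts particle by particle, and the existence of an involutive isometry that preserves the trap and reverses the field. The criterion of Ref.~\cite{cr}, once extended to all isometries, is therefore final for these systems. No nonlinear one-particle operation and no other choice of signatures enlarges the set of admissible fields. Generic fields lie outside this set, and so does a constant field in a generically oriented triaxial trap.

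The proof uses only the correlation functions at time zero and their first two derivatives. The interaction enters through the covariance of the force, which distinguishes positions from velocities.

Some questions are not settled here. We need two species, or a tagged particle, so the purely collective observables of a one-component fluid are not covered. When all masses are equal, we do not know whether one temperature suffices. Our results concern finite classical systems, and they do not decide whether a given pair of static transport coefficients is symmetric in the thermodynamic limit.

\end{document}
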